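\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\D{\mathcal D}
\def\Y{\mathcal Y}
\def\pa{\partial}
\def\e{\varepsilon}
\def\om{\omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Optimal rates and limit configurations]{Optimal rates and limit configurations for discrete volume preserving mean curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the rates at which the implicit Euler scheme for the volume preserving mean curvature flow can converge. For initial sets with small isoperimetric deficit we prove the optimal rate uniformly in the time step, and hence for flat flows, in every dimension. We also determine exactly how many balls the limit can have and, to second order in the small time step, how close they can be.
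\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The volume preserving mean curvature flow moves a set $E_t\subset\R^N$, $N\ge2$, with normal velocity
\[
V=\overline H_{\pa E_t}-H_{\pa E_t},
\]
where the bar denotes the average over $\pa E_t$. Since singularities may form, global solutions are built by the time discretization of \cite{ATW,LS}, adapted to the volume constraint in \cite{MSS,MPS,Ju}. The limits of the discrete flows as the time step $h$ vanishes are called flat flows.

Morini, Ponsiglione and Spadaro \cite{MPS} proved that, for fixed $h$, every discrete flow $\{E_n\}$ converges exponentially fast to a union of $L$ separated balls with a common radius $r$. Their rate is not explicit, their estimates are not uniform in $h$, and their bounds on the number and the distances of the balls are qualitative.

Later work concerns mostly flat flows. For $N\le3$, convergence up to translations was shown in \cite{JN}. Exponential convergence was obtained in \cite{JMPS} for $N=2$ and in \cite{JMOS} for $N=3$, in the second case provided the balls stay apart; see \cite{AJJ} for eventual smoothness. Kwon and Liu \cite{KL} treat small Lipschitz graphs over a sphere for $N\le7$. The exponent is unspecified in these results. Classical solutions near a sphere can be studied by linearization \cite{ES}, but this requires a regularity that flat flows do not have a priori.

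In this paper we give the theorem of \cite{MPS} a sharp form. Set
\begin{equation}\label{ql}
q_\ell:=\Big(1+(\ell-1)(\ell+N-1)\frac h{r^2}\Big)^{-1},\qquad \ell\ge2 .
\end{equation}
Our results hold in every dimension and are the following.

\smallskip
\emph{Rates} (Theorem \ref{rates}). Every discrete flow either reaches its limit in finitely many steps, or deviates from it by $q_\ell^n(Y+o(1))$, where $Y\neq0$ is an $L$-tuple of spherical harmonics of some degree $\ell\ge2$. Every degree occurs. In particular the convergence is always $O\big((1+(N+1)h/r^2)^{-n}\big)$, and this is optimal.

\smallskip
\emph{Uniformity in the time step} (Theorem \ref{uniform}). If the initial set has small isoperimetric deficit, the optimal rate holds with constants independent of small $h$. No regularity or Hausdorff closeness to a ball is assumed. Every flat flow from such a set then converges to a ball $B_\infty$, with
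\[
|E(t)\Delta B_\infty|\le Ce^{-(N+1)t/r^2},\qquad P(E(t))-P(B_\infty)\le Ce^{-2(N+1)t/r^2}.
\]
For $N\le3$ it is enough that the initial perimeter is below that of two equal balls of the same total volume.

\smallskip
\emph{Limits} (Theorems \ref{number} and \ref{gap}). Let $r_k$ be the radius of a ball of volume $m/k$. Some discrete flow of volume $m$ converges to $L\ge2$ balls if and only if
\[
(N+1)h\le r_L\,r_{L-1}.
\]
For small $h/r^2$, whether a union of equal balls is a limit is governed by the least distance between them. The threshold is
\begin{equation}\label{cN}
\sqrt{8h}-\big(c_N+o(1)\big)\Big(\frac{h^2}r\Big)^{1/3},\qquad c_N:=(N-1)\Big(\frac{3(2\sqrt2-1)^2}{N+1}\Big)^{1/3}.
\end{equation}

\subsection{The sharp dissipation inequality}
The main difficulty is the uniformity in $h$. The discrete sets are known to be regular only at scales below $\sqrt h$, and the dissipation controls their curvature only in $L^2$. We therefore prove, directly for sets of finite perimeter with the volume of the unit ball $B$ and small deficit, the inequality
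\[
P(F)-P(B)\le\frac{1+o(1)}{2(N+1)}\int_{\pa^*F}(H-\lambda)^2\,d\mathcal H^{N-1}\qquad(\lambda\in\R).
\]
The constant is the best possible, and the error is a power of the deficit. The power is what lets us sum the errors along the flow without loss in the exponent.

With an unspecified constant, the inequality is known for nearly spherical sets \cite{KM,MPS}, for $N\le3$ \cite{JMPS,JMOS}, and for $C^1$ sets of small excess by Figalli and Zhang \cite{FZ}. The last work is the closest to ours. Like it, we discard what lies outside a thin annulus and describe the rest by a $BV$ function on the sphere. Our treatment of the non-graphical part is different and uses no regularity.

To pass from this inequality to the exact factor $q_2$ we use De Giorgi's variational interpolation, in the way Chen, Chewi, Salim and Wibisono \cite{CCSW} do for the proximal point method. The classification of the rates adapts two classical tools, the logarithmic convexity of Agmon and Nirenberg and the Lyapunov--Perron method.

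\subsection{Comments and limitations}
The uniform estimate concerns convergence to a single ball, and for $N\ge4$ we prove it only for small deficit. We do not treat flat flows with several limiting balls. It was conjectured in \cite{MPS} that a generic initial set converges to one ball. Corollary \ref{one} identifies the time steps for which all initial sets do, but we do not address the conjecture for the other time steps.

\subsection{Structure of the paper}
Section 1 contains the Alexandrov inequality. In Section 2 we turn it into an estimate for one step of the scheme. Section 3 describes the stationary sets and then the long time behaviour.

\section{A quantitative Alexandrov theorem with the best constant}
Let $S:=\pa B$, with surface measure $d\om$, and write $x=\rho\om$ with $\om\in S$. The volume of the unit ball of $\R^k$ is $\om_k$. The operator $\Lambda:=-\Delta_S-(N-1)$ has eigenvalue $(\ell-1)(\ell+N-1)$ on the spherical harmonics of degree $\ell$.

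For a set $F$ of finite perimeter, $\mu$ is the restriction of $\mathcal H^{N-1}$ to $\pa^*F$ and $\nu$ is the outer normal. We say that $F$ has mean curvature $H$ if
\begin{equation}\label{fv}
\int(\dv X-\nu\cdot DX\nu)\,d\mu=\int HX\cdot\nu\,d\mu\qquad\text{for all }X\in C^1_c(\R^N;\R^N).
\end{equation}
If $|F|=|B|$ we put $\e(F):=(P(F)-P(B))^{1/2}$. We fix $\alpha:=1/(4N^2)$.

We start with a lemma that will control the sheets of $\pa^*F$ that face the wrong way.

\begin{lemma}\label{sheet}
Let $\gamma:=2^{-N-1}\om_{N-1}$. There is $\eta=\eta(N)>0$ with the following property. If $F$ has mean curvature $H$, $e\in S$, and $W$ is a Borel set with $\mu(W\cap B_2)\le2^{N-1}\gamma$ and
\[
\int_{B_2\cap W}|\nu+e|\,d\mu+\int_{B_2\setminus W}|\nu-e|\,d\mu+\int_{B_2}|H|\,d\mu\le\eta,
\]
then $\mu(W\cap\overline B_1)<\gamma$.
\end{lemma}

\begin{proof}
Take counterexamples $F_j,W_j$ with $\eta_j\to0$ and, after rotations, the same $e$. For $\zeta\in C^1_c(B_2)$,
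\begin{equation}\label{ori}
\int\zeta\,d\mu_j-2\int_{W_j}\zeta\,d\mu_j=\int_{F_j}\pa_e\zeta\,dx+o(1).
\end{equation}
Thus the $\mu_j$ are locally bounded in $B_2$. By Allard's compactness theorem \cite{Al}, a subsequence converges to a stationary integral varifold, whose tangent planes are $e^\perp$. By stationarity its weight has zero derivative in the directions of $e^\perp$. It is therefore a locally finite integer combination of discs $B_2\cap\{x\cdot e=z\}$.

Along a further subsequence $\chi_{F_j}$ converges to a characteristic function that depends only on $x\cdot e$. Its derivative $\pa_e$ is again an integer combination of such discs. By \eqref{ori}, so is the nonnegative measure $\lim2\chi_{W_j}\mu_j$. This measure charges $\overline B_1$, so its mass is at least $\om_{N-1}$. But by assumption its mass is at most $2^N\gamma<\om_{N-1}$.
\end{proof}

\begin{theorem}\label{alex}
For every $K>0$ there are $\e_0,C>0$, depending on $N$ and $K$, with the following property. Let $F$ be a bounded set of finite perimeter with $|F|=|B|$ and $0<\e:=\e(F)\le\e_0$. Assume that $F$ has mean curvature $H=\lambda-V$, where $\lambda\in\R$ and $\|V\|_{L^2(\mu)}\le K\e$. Set $\tau:=\e^{1/(2N)}$.

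Then, after a translation, there are a Borel set $G\subset S$ and a function $f:G\to[-\tau,\tau]$ such that for $\om\in G$
\begin{equation}\label{ray}
(1+f(\om))\om\in\pa^*F,\qquad\{\rho>\tfrac12:\rho\om\in F\}=(\tfrac12,1+f(\om))\ \text{ up to a null set},
\end{equation}
and $v(\om):=V((1+f(\om))\om)$ satisfies
\begin{equation}\label{sharp}
\int_{G\cap\{|v|\le\tau\}}v^2\,d\om\ge2(N+1)(1-C\e^\alpha)\,\e^2 .
\end{equation}
\end{theorem}

\begin{proof}
Put $\sigma:=\tau^{1/N}$, so that $\sqrt\sigma=\e^\alpha$, $\e\le\tau^2$ and $\tau\sigma^{-N/2}\le\sigma$. On $\pa^*F$ let $c:=\nu\cdot\om$ and $\nu^T:=\nu-c\,\om$. Norms $\|\cdot\|_p$ are taken on $S$. By the strong isoperimetric inequality of Fusco and Julin \cite{FJ}, we can translate $F$ so that
\begin{equation}\label{FJ}
|F\Delta B|^2+\int(1-c)\,d\mu\le C\e^2 .
\end{equation}
Testing \eqref{fv} with a fixed field equal to $x$ on $B$ gives $|\lambda|\le C$.

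\smallskip\noindent{\bf Step 1.} (Area outside an annulus) Let $A:=\{|\rho-1|<\tau\}$. We claim that
\begin{equation}\label{tail}
\mu(\R^N\setminus A)\le\tau^2\e^2 .
\end{equation}
Set $a(t):=\mu(\{|\rho-1|\ge t\})$ and $\zeta:=(1-|\rho-1|/\sqrt\e)_+$. By \eqref{FJ},
\[
\int\zeta\,d\mu\ge\int_F\dv(\zeta\om)\,dx\ge P(B)-C\sqrt\e,
\]
so $a(\sqrt\e)\le C\sqrt\e$. Allard's isoperimetric inequality \cite[7.1]{Al}, applied to cut-off functions of $|\rho-1|$, gives for a.e.\ $t\in(\sqrt\e,\tau)$
\[
a\le Ca^{\frac1{N-1}}\Big(-a'+\int_{\{|\rho-1|\ge t\}}|H|\,d\mu\Big)\le Ca^{\frac1{N-1}}\big(-a'+a+\e\sqrt a\big).
\]
If \eqref{tail} fails, then $\e\sqrt a\le a/\tau$ on this interval. Since $a^{1/(N-1)}\le C\e^{1/(2N-2)}=o(\tau)$, the last two terms can be absorbed. Hence $(a^{1/(N-1)})'\le-1/C$, and integration gives the contradiction $\tau-\sqrt\e=o(\tau)$.

\smallskip\noindent{\bf Step 2.} (The radial function) Let $Z$ be the set of points of $\pa^*F$ that lie outside $A$ or have $c<\frac12$. Then $\mu(Z)\le C\e^2$. For a.e.\ $\om$ the slice $\{\rho>\frac12:\rho\om\in F\}$ is a finite union of intervals. Their endpoints in $(\frac12,\infty)$ are the points of $\pa^*F$ on the half-line, with $c>0$ at right endpoints and $c<0$ at left ones. Let $G$ consist of the directions with exactly one endpoint, which is not in $Z$. Let $\Gamma\subset\pa^*F$ be the set of these endpoints.

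For a.e.\ $\om\notin G$, either the half-line meets $Z$ or the slice is empty. Directions of the first kind have measure at most $C\mu(Z)$. Those of the second kind have measure at most $C|B_{3/4}\setminus F|\le C\e^2$, by \eqref{tail} and the relative isoperimetric inequality. A half-line that meets $Z$ in $j\ge1$ points has at most $j+1\le2j$ other endpoints. Since the radial projection has Jacobian bounded below outside $Z$, the area formula yields
\begin{equation}\label{bad}
\mathcal H^{N-1}(S\setminus G)+\mu(\R^N\setminus\Gamma)\le C\e^2,\qquad\text{and so}\qquad\int_{\R^N\setminus\Gamma}|V|\,d\mu\le C\e^2 .
\end{equation}

Define $f(\om):=\int_{1-\tau}^{1+\tau}\chi_F(\rho\om)\,d\rho-\tau$ on all of $S$. Then \eqref{ray} holds, $|f|\le\tau$ and $\|f\|_1\le C\e$. On $\Gamma$ we have $d\mu=\rho^{N-1}c^{-1}d\om$. We view $w:=\rho\nu^T/c$ as a function on $G$, and extend $v$ and $w$ by zero, so that $\|v\|_2+\|w\|_2\le C\e$. For $\varphi\in C^\infty(S)$, the divergence theorem for the tangential field $\chi_A\rho^{2-N}\nabla\varphi(\om)$ gives
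\begin{equation}\label{Df}
\int_Sf\Delta\varphi\,d\om=\int_A\rho^{2-N}\nu\cdot\nabla\varphi(\om)\,d\mu=\int_Sw\cdot\nabla\varphi\,d\om+O(\e^2\|\nabla\varphi\|_\infty).
\end{equation}

Let $P_t$ be the heat semigroup of $S$, and put $g:=P_\sigma f$ and $u:=f-g$. Recall that $\|\nabla P_tu\|_p\le Ct^{-1/2}\|u\|_p$ for $p=2,\infty$. By \eqref{Df},
\[
\|u\|_2^2=-\int_0^\sigma\!\!\int_Sf\,\Delta P_tu\,d\om\,dt\le C\sqrt\sigma\,\big(\e\|u\|_2+\e^2\tau\big).
\]
Therefore
\begin{equation}\label{fg}
\|f-g\|_2+\|f-P_\sigma g\|_2\le C\sqrt\sigma\,\e .
\end{equation}

\smallskip\noindent{\bf Step 3.} (The linearized equation) If $\psi\in C^1(\R^N)$ vanishes on $B_{1/4}$, then \eqref{fv} with $X=\psi\om$ reads
\begin{equation}\label{rad}
\int\Big[(1-c^2)\Big(\pa_\rho\psi-\frac\psi\rho\Big)-c\,\nu^T\cdot\nabla\psi+\Big(\frac{N-1}\rho-\lambda c+Vc\Big)\psi\Big]d\mu=0 .
\end{equation}
With $\kappa:=\lambda-(N-1)$, we have on $\Gamma$
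\begin{equation}\label{exp}
\Big(\frac{N-1}\rho-\lambda c+Vc\Big)d\mu=\Big[v-\kappa-(N-1)f+O\big(\tau(|v|+|\kappa|+|f|)+|w|^2\big)\Big]d\om .
\end{equation}
Take $\psi=\varphi(\om)$ for $\rho\ge\frac12$, cut off near the origin. On $\Gamma$ the second term of \eqref{rad} is $-c\rho^{N-3}w\cdot\nabla\varphi\,d\om$. By \eqref{FJ} and \eqref{bad}, the first term and the complement of $\Gamma$ contribute $O(\e^2\|\varphi\|_{C^1})$. The choice $\varphi=1$ gives $|\kappa|\le C\e$. For general $\varphi$, using \eqref{Df}, we then get
\[
\int_S\big(f\Lambda\varphi+(v-\kappa)\varphi\big)d\om=O(\tau\e\|\varphi\|_{C^1}).
\]
Here $v$ may be replaced by $\bar v:=v\chi_{\{|v|\le\tau\}}$, because $\|v-\bar v\|_1\le C\e^2/\tau\le C\tau\e$. We choose for $\varphi$ the heat kernel at time $\sigma$, whose $C^1$ norm is at most $C\sigma^{-N/2}$. This gives, uniformly on $S$,
\begin{equation}\label{lin}
\Lambda g=\kappa-P_\sigma v+O(\sigma\e)=\kappa-P_\sigma\bar v+O(\sigma\e).
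\end{equation}
Since $\|g\|_1\le\|f\|_1\le C\e$, it follows that
\begin{equation}\label{gb}
\|g\|_{H^2}+\|f\|_2\le C\e,\qquad\|\nabla g\|_\infty\le C\sigma^{-N/2}\e\le C\sigma\tau .
\end{equation}

\smallskip\noindent{\bf Step 4.} (The unoriented tilt) Now take $\psi=\psi(\rho)$ equal to $\rho-1$ in $A$, with $|\psi|\le2\tau$ and $|\psi'|\le1$. By \eqref{tail}, the complement of $A$ contributes $O(\tau\e^2)$ to \eqref{rad}. By \eqref{bad}, so do the terms containing the factor $\psi$ on $A\setminus\Gamma$. Using \eqref{exp}, and then \eqref{fg} and \eqref{lin}, we find
\begin{equation}\label{tilt}
\begin{split}
\int(1-c^2)\,d\mu&=\int_S\big(\kappa+(N-1)f-v\big)f\,d\om+O(\tau\e^2)\\
&=\int_S\big(\kappa+(N-1)g-P_\sigma v\big)g\,d\om+O(\sqrt\sigma\e^2)=\|\nabla g\|_2^2+O(\sqrt\sigma\e^2).
\end{split}
\end{equation}
Let $G':=G\cap\{|w|\le\tau\}$, and let $\Gamma'$ be the part of $\Gamma$ over $G'$. Then $\int_{G\setminus G'}|w|\le C\e^2/\tau$. By \eqref{fg}, \eqref{Df} and \eqref{gb},
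\[
\|\nabla g\|_2^2=-\int_Sf\Delta g\,d\om+O(\sqrt\sigma\e^2)=-\int_{G'}w\cdot\nabla g\,d\om+O(\sqrt\sigma\e^2).
\]
By Young's inequality, $\|\nabla g\|_2^2\le\int_{G'}|w|^2+C\sqrt\sigma\e^2$. On $\Gamma'$ we have $(1-c^2)d\mu=(1+O(\tau))|w|^2d\om$. Comparing with \eqref{tilt},
\begin{equation}\label{steep}
\int_{\R^N\setminus\Gamma'}(1-c^2)\,d\mu\le C\sqrt\sigma\,\e^2 .
\end{equation}

\smallskip\noindent{\bf Step 5.} (Reversed sheets) Estimate \eqref{steep} says nothing where $c$ is close to $-1$. We claim that $W:=\{c<0\}$ satisfies
\begin{equation}\label{W}
\mu(W)\le C\sqrt\sigma\,\e^2 .
\end{equation}
Let $\theta:=(1-c^2)\chi_{\R^N\setminus\Gamma'}+\sigma V^2$, so that $\int\theta\,d\mu\le C\sqrt\sigma\e^2$. At $\mu$-a.e.\ $x\in W\cap A$ the set $W$ has $(N-1)$-density one. So there is a largest $t=t(x)>0$ with $\mu(W\cap\overline B_t(x))\ge\gamma t^{N-1}$. As $\mu(W)\le C\e^2$, we have $t^{N-1}\le C\e^2$, and hence $t^2\le\sigma$.

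Suppose that $\int_{B_{3t}(x)}\theta\,d\mu\le\eta't^{N-1}$ for a small constant $\eta'$. Let $\zeta$ be a cut-off function between $B_{2t}(x)$ and $B_{3t}(x)$. We have $1-c\le C\tau^2$ on $\Gamma'$, $1-c\le2$ on $W$, and $1-c\le\theta$ elsewhere. By the maximality of $t$,
\[
\int\zeta\,d\mu=\int_F\dv(\zeta\om)\,dx+\int\zeta(1-c)\,d\mu\le Ct^{N-1}+C\tau^2\int\zeta\,d\mu .
\]
Thus $\mu(B_{2t}(x))\le Ct^{N-1}$. Rescale $B_{2t}(x)$ to $B_2$ and take $e=x/|x|$. The sum of the three integrals in Lemma \ref{sheet} is at most
\[
Ct^{1-N}\int_{B_{2t}(x)}\big(\sqrt{1-c^2}+t+t|V|\big)d\mu\le C\big(\tau+t+\sqrt{\eta'}\big).
\]
For $\eta'$ and $\e_0$ small, the lemma contradicts the definition of $t$.

Hence $\mu(W\cap B_{15t}(x))\le Ct^{N-1}\le C\int_{B_{3t}(x)}\theta\,d\mu$. Vitali's covering lemma and \eqref{tail} give \eqref{W}.

\smallskip\noindent{\bf Step 6.} (Conclusion) On $\Gamma'$ we have $1-c\le(\frac12+C\tau)(1-c^2)$, and outside $W$ we have $1-c\le1-c^2$. So \eqref{tilt}--\eqref{W} give $\int(1-c)d\mu\le\frac12\|\nabla g\|_2^2+C\sqrt\sigma\e^2$. Since $\dv\om=(N-1)/\rho$ and $|F|=|B|$,
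\[
\e^2=\int(1-c)\,d\mu-(N-1)\int_{F\Delta B}\Big|\frac1\rho-1\Big|dx .
\]
The last integral is at least $\frac12(1-C\tau)\int_Gf^2\ge\frac12\|g\|_2^2-C\sqrt\sigma\e^2$. Therefore
\[
\int_Sg\Lambda g\,d\om\ge2(1-C\sqrt\sigma)\e^2 .
\]
Let $\Pi$ denote subtraction of the mean. The eigenvalues of $\Lambda$ show that $\|\Pi\Lambda g\|_2^2\ge(N+1)\int_Sg\Lambda g$. By \eqref{lin}, $\|\bar v\|_2\ge\|\Pi\Lambda g\|_2-C\sigma\e$. This proves \eqref{sharp}.
\end{proof}

\begin{remark}
Take $K^2=2(N+1)$. It follows that every bounded $F$ with $|F|=|B|$, $\e(F)\le\e_0(N)$ and mean curvature $H\in L^2(\mu)$ satisfies
\[
P(F)-P(B)\le\frac{1+C\e(F)^\alpha}{2(N+1)}\,\|H-\lambda\|^2_{L^2(\mu)}\qquad\text{for all }\lambda\in\R .
\]
Indeed, this is trivial if $\|H-\lambda\|_{L^2(\mu)}>K\e(F)$. Perturbations of $B$ by harmonics of degree two show that $2(N+1)$ cannot be increased.
\end{remark}

\section{The incremental problem}
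Let $E$ be a bounded set of finite perimeter with $|E|=m>0$, identified with its points of density one. Let $d_E:=\dist(\cdot,E)-\dist(\cdot,\R^N\setminus E)$. For $h>0$ we consider
\begin{equation}\label{inc}
\min\Big\{P(F)+\frac1h\D(F,E):\ |F|=m\Big\},\qquad\D(F,E):=\int_{F\Delta E}|d_E|\,dx=\int_Fd_E\,dx-\int_Ed_E\,dx .
\end{equation}
We shall use the following known facts.

\begin{proposition}\label{known}
Let $P(E)\le M$.
\begin{itemize}
\item[i)] \textup{(\cite[Section 2]{MPS})} Problem \eqref{inc} has a solution. Every solution $F$ is a bounded open set and a $\overline\Lambda$-minimizer of the perimeter, and $|d_E|\le c_1$ on $F\Delta E$. Here $\overline\Lambda$ and $c_1$ depend on $m,M,h,N$. Outside a closed set of dimension at most $N-8$, $\pa F$ is of class $C^2$. Moreover $F$ has mean curvature $H=\lambda-d_E/h$ for some $\lambda\in\R$.
\item[ii)] \textup{(\cite{Ju})} There are $h_0\in(0,1]$ and $C$, depending only on $m,M,N$, such that the following holds if $E$ is open and $h\le h_0$. For $x\in\pa F$ and $t\le\sqrt h$,
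\[
|d_E(x)|\le C\sqrt h,\qquad|B_t(x)\cap F|,\ |B_t(x)\setminus F|\ge\frac{t^N}C,\qquad\frac1C\le\frac{\mu(B_t(x))}{t^{N-1}}\le C .
\]
\end{itemize}
\end{proposition}

We use ii) with $m=|B|$ and $M=2P(B)$. By the usual covering arguments \cite{LS,MSS,Ju} it implies, with $C_0=C_0(N)$,
\begin{equation}\label{cover}
\int d_E^2\,d\mu\le C_0\D(F,E),\qquad|\{|d_F|\le t\}|\le C_0t\quad\text{for }t\le\sqrt h .
\end{equation}

\begin{proposition}\label{step}
There are dimensional constants $\e_0,C>0$ with the following property. If $E$ is open, $|E|=|B|$, $\e(E)\le\e_0$ and $h\le h_0$, then every solution $F$ of \eqref{inc} satisfies
\[
\e(F)\le\frac{\e(E)}{1+\beta h},\qquad\beta:=(N+1)\big(1-C\e(E)^\alpha\big).
\]
\end{proposition}

\begin{proof}
For $0<s\le h$ let $F_s$ solve \eqref{inc} with time step $s$, and take $F_h=F$. Put $\e_s:=\e(F_s)\le\e(E)$ and $\D_s:=\D(F_s,E)$. We claim that
\begin{equation}\label{PL}
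\D_s\ge\beta s^2\e_s^2 .
\end{equation}
We may assume $\e_s>0$. Let $V:=d_E/s$ on $\pa^*F_s$ and $K^2:=C_0(N+1)$. If $\|V\|_{L^2}>K\e_s$, the claim follows from \eqref{cover}.

Otherwise Theorem \ref{alex} applies to $F_s$. Let $\om\in G$ with $0<v(\om)\le\tau$, and let $0<t<sv(\om)$. For a.e.\ such $t$ the point $(1+f(\om)-t)\om$ belongs to $F_s$, by \eqref{ray}. As $d_E$ is $1$-Lipschitz, $d_E\ge sv(\om)-t>0$ at this point, so it lies in $F_s\setminus E$. If $-\tau\le v(\om)<0$, moving outwards gives points of $E\setminus F_s$ in the same way. Integrating in polar coordinates,
\[
\D_s\ge(1-2\tau)^{N-1}\frac{s^2}2\int_{G\cap\{|v|\le\tau\}}v^2\,d\om,
\]
and \eqref{PL} follows from \eqref{sharp}.

The function $\phi(s):=\e_s^2+\D_s/s$ is a minimum of affine functions of $1/s$. It is thus locally Lipschitz, with $\phi'=-\D_s/s^2$ a.e. By \eqref{PL}, $\beta\phi\le-(1+\beta s)\phi'$, so $(1+\beta s)\phi(s)$ is nonincreasing. Also $\phi\le\e(E)^2$, since $E$ is a competitor. Using \eqref{PL} once more,
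\[
(1+\beta h)^2\e(F)^2\le(1+\beta h)\phi(h)\le\e(E)^2 .\qedhere
\]
\end{proof}

\section{The discrete volume preserving flow}

\subsection{Discrete flows and flat flows}
A discrete flow is a sequence $\{E_n\}_{n\ge0}$, where $E_0$ is a bounded set of finite perimeter and $E_n$ solves \eqref{inc} with $E=E_{n-1}$. Comparison with $E_{n-1}$ gives
\begin{equation}\label{diss}
\D(E_n,E_{n-1})\le h\big(P(E_{n-1})-P(E_n)\big).
\end{equation}
A flat flow is a family $\{E(t)\}$ such that $E^{h_j}_{\lfloor t/h_j\rfloor}\to E(t)$ in $L^1$ for all $t>0$, for some discrete flows starting from $E_0$ with time steps $h_j\to0$.

The main theorem of \cite{MPS} states that every discrete flow converges, exponentially fast in every $C^k$, to a set
\begin{equation}\label{Einf}
E_\infty=\bigcup_{i=1}^LB_r(x_i),\qquad|x_i-x_j|>2r\quad\text{for }i\ne j .
\end{equation}

\subsection{Stationary sets}
We call $E$ \emph{stationary} if it solves \eqref{inc}, and \emph{strictly stationary} if it is the only solution. Since $d_{E_n}\to d_{E_\infty}$ uniformly, every limit is stationary. Conversely, a stationary set is the limit of a constant flow. So the possible limits are exactly the stationary sets. Put $r_k:=(m/(k\om_N))^{1/N}$.

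\begin{theorem}[Number of balls]\label{number}
A ball is strictly stationary for every $h$. For $L\ge2$, there is a stationary set of volume $m$ made of $L$ balls if and only if $(N+1)h\le r_Lr_{L-1}$. If the inequality is strict, any $L$ sufficiently distant balls of radius $r_L$ form a strictly stationary set.
\end{theorem}

\begin{proof}
Rescale so that $r_L=1$, and let $E$ be a union of disjoint unit balls centred at $x_1,\dots,x_L$. Up to an additive constant, the functional in \eqref{inc} is
\[
J(F):=P(F)+\frac1h\int_F\min_i|x-x_i|\,dx .
\]
Set $\kappa:=1/((N+1)h)$ and $e(v):=v^{1-1/N}+\kappa v^{1+1/N}$.

\smallskip\noindent{\bf Step 1.} (Distant balls) If the balls are far apart, Proposition \ref{known}-i) splits every solution into separate pieces, one near each $x_i$. By the isoperimetric inequality and the strict monotonicity of $|x-x_i|$, each piece is a possibly empty ball $B_{\rho_i}(x_i)$. The radii minimize $\sum e(\rho_i^N)$ under the constraint $\sum\rho_i^N=L$. This settles the case $L=1$.

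Suppose that two radii satisfy $a>b>0$. Since $Ne'(\rho^N)=(N-1)/\rho+\rho/h$, the first order condition gives $ab=(N-1)h$. Then
\[
hN^2\big(e''(a^N)+e''(b^N)\big)=(a-b)(a^{-N}-b^{-N})<0,
\]
which contradicts minimality. So a solution consists of $k\le L$ balls of radius $r_k$. For such a set $F$,
\[
J(F)-J(E)=N\om_NL\,(r_k-1)\Big(\kappa-\frac1{r_k}\Big).
\]
This is nonnegative for all $k<L$ if $\kappa r_{L-1}\ge1$, and positive if $\kappa r_{L-1}>1$.

\smallskip\noindent{\bf Step 2.} (Arbitrary positions) Let $R:=r_{L-1}$, so that $R^N=L/(L-1)$, and assume $\kappa<1/R$. Choose $\rho$ so that $F:=\bigcup_{i<L}B_\rho(x_i)$ has volume $m$. These balls may overlap, and $R\le\rho\le L^{1/N}$.

Cut $F$ along the Voronoi cells of $x_1,\dots,x_{L-1}$. The $i$-th piece is convex, with a radial function $t(i,\om)\in[1,\rho]$ about $x_i$. Write $\langle\cdot\rangle$ for the average in $i$ and $\om$, so that $\langle t^N\rangle=R^N$. To get $J(F)<J(E)$ it is enough to show
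\[
\big\langle t^{N-1}\chi_{\{t=\rho\}}+\kappa t^{N+1}\big\rangle<R^N(1+\kappa).
\]
Both sides are affine in $\kappa$, and the inequality holds at $\kappa=0$ because $\rho>1$. So it suffices to prove the weak inequality at $\kappa=1/R$, where the right side equals $e(R^N)$.

For this $\kappa$, let $l$ be the affine function that agrees with $e$ at $R^N$ and $\rho^N$ (the tangent, if $\rho=R$). Its slope is at most $\frac1R+\frac32\frac\rho R\le\frac1R+L$, since $\rho/R\le\sqrt{L-1}$. Hence
\[
l(1)\ge R^{N-1}+R^N-\Big(\frac1R+L\Big)(R^N-1)=\kappa .
\]
By convexity, $l(v)\ge\kappa v^{1+1/N}$ on $[1,\rho^N]$. Thus the averaged quantity is at most $l(t^N)$, both for $t<\rho$ and for $t=\rho$. Its average is then at most $l(R^N)=e(R^N)$.
\end{proof}

\begin{corollary}\label{one}
All discrete flows of volume $m$ converge to a single ball if and only if
\[
(N+1)h>2^{-1/N}(m/\om_N)^{2/N}.
\]
\end{corollary}

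Tangent balls are never stationary \cite{MPS}; see \cite{FJM} for the same phenomenon in the forced flow. The next theorem finds the distance at which a neck forms.

\begin{theorem}[Distance between the balls]\label{gap}
Let $c_N$ be as in \eqref{cN}. For every $\eta\in(0,c_N)$ there is $h_1=h_1(N,\eta)>0$ with the following property. Let $E$ be a union of $L\ge2$ disjoint balls of radius $r$, let $s$ be the least distance between them, and let $h\le h_1r^2$.
\begin{itemize}
\item[i)] If $s\le\sqrt{8h}-(c_N+\eta)(h^2/r)^{1/3}$, then $E$ is not stationary.
\item[ii)] If $s\ge\sqrt{8h}-(c_N-\eta)(h^2/r)^{1/3}$, then $E$ is strictly stationary.
\end{itemize}
\end{theorem}

\begin{proof}
Rescale so that $r=1$. Set $k:=N-1$, $\delta:=\sqrt{2h}$ and
\[
\beta(u):=\sqrt{1-(1-u^2)_+^2},\qquad\sigma:=\int_0^1\beta\,du=\frac{2\sqrt2-1}3,\qquad R:=((N+1)\sigma)^{1/3}.
\]
Then $c_N=\frac{3kR^2}{N+1}=\frac{kR^2}{N+1}+\frac{2k\sigma}R$.

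\smallskip\noindent{\bf Step 1.} (A neck) Choose coordinates $(y,z)\in\R^k\times\R$ in which the gap between two closest balls is $\{|z|\le\gamma(y)\}$, with $\gamma=\frac s2+1-\sqrt{1-|y|^2}$. The other balls do not meet $B_{1/2}$.

The decreasing solution of $(1-U^2)U'=-\beta(U)$, $U(0)=1$, decays exponentially and satisfies $\sqrt{1+U'^2}-1+U^2=\beta(U)|U'|$. Given $\eta'>0$, we cut off its tail and get a compactly supported profile $U$ with
\[
\int_0^\infty\big(\sqrt{1+U'^2}-1+U^2\big)\le\sigma+\eta' .
\]
Let $\rho:=Rh^{1/3}$ and $w(y):=\delta U((|y|-\rho)/\delta)$ for $|y|\ge\rho$. We add to $E$ the whole gap over $\{|y|<\rho\}$, and the layers $\{\gamma-w<|z|\le\gamma\}$ over $\{|y|\ge\rho\}$.

In the gap $d_E\le\gamma-|z|$. So half of the change of the functional in \eqref{inc} is at most
\[
\int_{\{|y|<\rho\}}\Big(\frac{\gamma^2}{\delta^2}-1\Big)dy+\int_{\{|y|>\rho,\ w>0\}}\Big(\sqrt{1+|\nabla w|^2}-1+\frac{w^2}{\delta^2}+C\rho\Big)dy+C\rho^{k+1}.
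\]
The second integrand is an upper bound also where the two layers overlap. The last term accounts for a vertical wall over $\{|y|=\rho\}$, of height $(\gamma-\delta)_+\le C\rho^2$.

Under the assumption in i), the first integrand is at most $(|y|^2-(c_N+\eta)h^{2/3})/\delta+O(h^{1/3})$. The whole expression is therefore at most
\[
\om_k\rho^k\,\frac{h^{2/3}}\delta\Big(\frac{kR^2}{N+1}-c_N-\eta+\frac{2k(\sigma+\eta')}R+o(1)\Big)\le-\frac{\rho^kh^{1/6}}{C},
\]
if $\eta'$ and $h$ are small. The added volume is $v\le C\rho^k\delta$. We remove it by pushing inwards a fixed portion of one sphere, away from the neck. This costs at most $C(v+v^2/h)\le C\rho^kh^{1/3}$, and i) follows.

\smallskip\noindent{\bf Step 2.} (A calibration) To prove ii), we construct in the Voronoi cell of each ball a Lipschitz field $Z$ with bounded support. We require that $|Z|\le1$, that $Z=\nu$ on $\pa E$, that the outward normal component of $Z$ is nonpositive on the faces of the cell, and that
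\begin{equation}\label{cal}
\dv Z+\frac{d_E}h-k\quad\text{is negative a.e.\ in $E$ and positive a.e.\ outside $E$.}
\end{equation}
The divergence theorem in each cell then gives $P(F)\ge\int_F\dv Z$, with equality for $F=E$. For $|F|=|E|$ we obtain
\[
P(F)+\frac1h\D(F,E)-P(E)\ge\int(\chi_F-\chi_E)\Big(\dv Z+\frac{d_E}h-k\Big)dx,
\]
which is positive unless $F=E$.

Let the ball be $B$. Inside it we take $Z=x/\max\{|x|,\frac12\}$, which satisfies \eqref{cal} for small $h$. Outside it we write $x=(1+t)\om$. Let $e_j\in S$ be the directions of the centres of the balls within distance $\frac1{10}$ of $B$. They make angles of at least $\frac12$ with each other. Let $\theta(\om)$ be the geodesic distance from $\{e_j\}$, with $\theta=\infty$ if there is no such ball, and put $u:=h^{-1/3}\theta$.

With $c':=c_N-\eta/2$, define
\[
\xi(u):=\frac1{2\sigma}\Big(\frac{c'u}k-\frac{u^3}{N+1}\Big)_+,\qquad X(\om):=\xi(u)\nabla\theta .
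\]
Then $\max\xi=(c'/c_N)^{3/2}<1$, and $\xi$ is supported in an interval $[0,u_1]$ with $u_1^2>c'$. On that interval $2\sigma(\xi'+(k-1)\xi/u)=c'-u^2$. Hence, with $\bar u:=\min\{u,u_1\}$,
\[
\dv_SX\ge Q:=h^{-1/3}\,\frac{c'-\bar u^2}{2\sigma}-1,\qquad|Q|\le Ch^{-1/3}.
\]
Let $b(t):=\beta(t/\delta)\min\{1,(3-t/\delta)_+\}$ and
\[
a(t,\om):=1-(1-h^{1/3})\frac{t^2}{\delta^2}-Q(\om)\int_0^t\frac{b(t')}{1+t'}\,dt',\qquad Z:=a_+\,\om+b\,X .
\]
Since $b\le\sqrt2\,t/\delta$, the function $a$ is decreasing in $t$, and $a=1-(1+O(h^{1/6}))t^2/\delta^2$. In particular $Z=0$ for $t\ge3\delta$. As $\beta(u)^2$ is concave in $u^2$, we get $1-a_+^2\ge(1-Ch^{1/6})b^2$. Thus $|Z|\le1$ for small $h$.

We have $\dv Z=\pa_ta_++(ka_++b\dv_SX)/(1+t)$. Where $a>0$ we have $t\le2\delta$, and
\[
\dv Z+\frac th-k\ge h^{1/3}\frac th-k(1-a+t)\ge(h^{1/3}-C\delta)\frac th>0 .
\]
Where $a<0$ we have $t\ge\delta/2$, and the left side is at least $\delta/(2h)-Ch^{-1/3}>0$. This proves \eqref{cal}.

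Finally, consider a point of a face with $t<3\delta$. The outer normal there is the direction $e_j$ closest to $\om$, so $X\cdot e_j\le0$. By the assumption in ii),
\[
t\ge\frac{1+s/2}{\cos\theta}-1\ge\frac{s+\theta^2}2\ge t_*:=\delta+\frac{h^{2/3}}2\Big(\bar u^2-c'+\frac\eta2\Big).
\]
At $t_*$ the integral in the definition of $a$ equals $\sigma\delta+O(h^{2/3})$. Therefore
\[
a(t,\om)\le a(t_*,\om)=-\frac{\eta\,h^{2/3}}{2\delta}+O(h^{1/3})<0,
\]
and $Z\cdot e_j\le0$, as required.
\end{proof}

\subsection{Long time behaviour}
Given $E_\infty$ as in \eqref{Einf}, let $\Sigma:=\{1,\dots,L\}\times S$. For a small function $f$ on $\Sigma$ we set
\[
E[f]:=\big\{x_i+\rho\om:\ (i,\om)\in\Sigma,\ 0\le\rho<r(1+f(i,\om))\big\}.
\]
Let $\Y_\ell$ be the space of functions on $\Sigma$ that are spherical harmonics of degree $\ell$ on each sphere. With $q_\ell$ as in \eqref{ql}, our main results are the following.

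\begin{theorem}\label{rates}
Let $h>0$, let $\{E_n\}$ be a discrete flow with limit $E_\infty$, and write $E_n=E[f_n]$ for large $n$.
\begin{itemize}
\item[i)] Either $E_n=E_\infty$ for all large $n$, or there are $\ell\ge2$ and $Y\in\Y_\ell\setminus\{0\}$ such that
\[
q_\ell^{-n}f_n\to Y\qquad\text{in }C^k(\Sigma)\text{ for every }k .
\]
\item[ii)] The first alternative does not occur if $E_0$ is of class $C^1$ and $\pa E_0$ contains no open piece of a sphere.
\item[iii)] Conversely, let $E_\infty$ be any strictly stationary set and let $\ell\ge2$. Every sufficiently small $Y\in\Y_\ell\setminus\{0\}$ arises as in \textup{i)} from some discrete flow converging to $E_\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{uniform}
There are dimensional constants $\e_0,h_0,C>0$ with the following property. Let $E_0$ be a bounded set of finite perimeter with $|E_0|=|B|$ and $\e:=\e(E_0)\le\e_0$. For every discrete flow from $E_0$ with $h\le h_0$ there is a unit ball $B_\infty$ such that, for $n\ge1$,
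\begin{equation}\label{un}
\e(E_n)\le\frac{(1+C\e^\alpha)\,\e}{(1+(N+1)h)^{n-1}},\qquad|E_n\Delta B_\infty|\le\frac{C\e}{(1+(N+1)h)^{n}} .
\end{equation}
For every flat flow from $E_0$ there is a unit ball $B_\infty$ such that, for $t>0$,
\begin{equation}\label{flat}
\e(E(t))\le(1+C\e^\alpha)\,\e\,e^{-(N+1)t},\qquad|E(t)\Delta B_\infty|\le C\e\,e^{-(N+1)t}.
\end{equation}
If $N\le3$, the same holds whenever $P(E_0)\le M<2^{1/N}P(B)$, with $C$ depending on $M$.
\end{theorem}

\begin{remark}
Theorem \ref{rates}-iii), with $L=1$ and $\ell=2$, shows that the rate in \eqref{un} is optimal for every $h$. The rate in \eqref{flat} is optimal too. Indeed, flat flows from smooth nearly spherical sets are classical solutions \cite{JN2,ES}, and the linearized equation $\pa_tf=-\Lambda f$ has the solutions $e^{-(N+1)t}Y$ with $Y\in\Y_2$.
\end{remark}

We first write one step of the scheme near a stationary set $E_\infty$, taking $r=1$. Let $\mathcal X:=W^{2,p}(\Sigma)\subset C^1(\Sigma)$ with $p=2N$. Let $\langle\cdot\rangle$ be the mean over all of $\Sigma$, and set $\Pi f:=f-\langle f\rangle$ and $A:=I+h\Lambda\Pi$.

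The operator $A$ equals $1$ on constants and on $\Y_1$, and $1/q_\ell$ on $\Y_\ell$ for $\ell\ge2$. If $L\ge2$ it also has the eigenvalue $1-(N-1)h$ on $\Pi\Y_0$. This is positive, because Theorem \ref{number} gives $(N+1)h\le2^{1/N}$. So $A:\mathcal X\to L^p$ is an isomorphism. Its inverse $K$ is compact and self-adjoint on $L^2$, and the eigenvalues of $K$ below $1$ are exactly the $q_\ell$, $\ell\ge2$.

\begin{lemma}\label{onestep}
For small $f,g\in\mathcal X$, the conditions that $|E[g]|=|E[f]|$ and that $d_{E[f]}+hH_{\pa E[g]}$ is constant on $\pa E[g]$ are equivalent to an equation
\begin{equation}\label{eq}
Ag=f+\mathcal R(f,g).
\end{equation}
Here $\mathcal R(0,0)=0$ and, for small $\eta$, the map $\mathcal R$ is $C\eta$-Lipschitz from the ball of radius $\eta$ in $\mathcal X^2$ into $L^p$.
\end{lemma}

\begin{proof}
Let $d(f,g)$ and $H(g)$ be the values of $d_{E[f]}$ and $H_{\pa E[g]}$ at $x_i+(1+g)\om$. The two conditions amount to
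\[
\Pi\big(d(f,g)+hH(g)\big)+\tfrac1N\big\langle(1+g)^N-(1+f)^N\big\rangle=0 .
\]
The quasilinear map $H:\mathcal X\to L^p$ is smooth near $0$, with differential $\Lambda$ at $0$. So it remains to prove the Lipschitz bound for $d(f,g)-(g-f)$.

Fix $(i,\om)$ and move $(f,g)$ along a segment in the ball of radius $\eta$. Then $d$ is a Lipschitz function of the parameter. If it vanishes twice, then $g(\om)=f(\om)$ along the whole segment and there is nothing to prove. Otherwise, consider a parameter at which $d$ is nonzero and differentiable, and let $x_i+(1+f(\om'))\om'$ be a nearest point of $\pa E[f]$. Both $\om'$ and the normal $\nu$ at this point equal $\om+O(\eta)$. The distance from the moving boundary point with fixed $\om'$ touches $|d|$ from above. Hence
\[
\dot d=\nu\cdot\big(\dot g(\om)\om-\dot f(\om')\om'\big)=\dot g(\om)-\dot f(\om)+O(\eta)\big(\|\dot f\|_{C^1}+\|\dot g\|_\infty\big).
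\]
Integration along the segment concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
We rescale so that $r=1$.

\smallskip\noindent{\bf Step 1.} (The decay is not superexponential) Let $y_n:=\|f_n\|_2$. By \cite{MPS}, $y_n\to0$ exponentially, and $f_n$ is eventually bounded in each $C^k$. Interpolation gives $\|f_n\|_{\mathcal X}\le y_n^{9/10}$ for large $n$. By Lemma \ref{onestep},
\[
\|Af_{n+1}-f_n\|_2\le C(y_n+y_{n+1})^{9/5}.
\]
It follows that $y_{n+1}\le Cy_n$, that $y_n\le Cy_{n+1}^{9/10}$, and that
\begin{equation}\label{rec}
f_{n+1}=Kf_n+e_n,\qquad\|e_n\|_2\le Cy_n^{9/5}.
\end{equation}
If $y_n=0$ for some large $n$, the first alternative holds. Otherwise, since $K$ is self-adjoint,
\[
y_{n+1}^2=(f_{n+2}-e_{n+1},f_n)_{L^2}+(f_{n+1},e_n)_{L^2}\le y_ny_{n+2}+Cy_n^{14/5}.
\]
Divide by $y_{n+1}^2\ge y_n^{20/9}/C$. For large $n$ we get
\[
\frac{y_{n+2}}{y_{n+1}}\ge\big(1-y_n^{1/2}\big)\frac{y_{n+1}}{y_n}.
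\]
These ratios are bounded and $\sum y_n^{1/2}<\infty$, so they converge to some $q>0$. Then $y_n^{1/n}\to q$, and $q<1$ by the exponential decay.

\smallskip\noindent{\bf Step 2.} (The profile) Pick $\vartheta\in(q^{3/2},q)$ outside the spectrum of $K$, so that $\|e_n\|_2\le C\vartheta^n$. Project \eqref{rec} onto the finitely many eigenspaces with eigenvalue $\varkappa>\vartheta$, and onto their orthogonal complement, where $\|K\|<\vartheta$. Summing geometric series, we find elements $Y_\varkappa$ of those eigenspaces with
\[
f_n=\sum_{\varkappa>\vartheta}\varkappa^nY_\varkappa+O(\vartheta^n)\qquad\text{in }L^2 .
\]
Since $y_n^{1/n}\to q$, some $Y_\varkappa$ is nonzero, and the largest such $\varkappa$ is $q$. So $q=q_\ell$ for some $\ell\ge2$, and $\|f_n-q^nY_q\|_2\le C\vartheta_1^n$ for some $\vartheta_1<q$. Interpolating with a sufficiently high norm gives $\|f_n-q^nY_q\|_{C^k}=o(q^n)$. This proves i).

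\smallskip\noindent{\bf Step 3.} (Arrival in finitely many steps) Let $E_0$ be of class $C^1$. To prove ii), it suffices to show that if $\pa E_n$, $n\ge1$, contains an open piece $\Gamma$ of a sphere, then so does $\pa E_{n-1}$.

We may assume that $\Gamma$ is connected and consists of regular points. By Proposition \ref{known}-i), $|d_{E_{n-1}}|$ equals a constant $t$ on $\Gamma$. If $t=0$ we are done. If $t>0$, a point of $\pa E_{n-1}$ nearest to $x\in\Gamma$ is at distance at least $t$ from all of $\Gamma$, so it is one of $x\pm t\nu(x)$. The two relatively closed sets $\{x\in\Gamma:x\pm t\nu(x)\in\pa E_{n-1}\}$ thus cover $\Gamma$, and one of them has interior points.

The image of this interior is an open piece of a concentric sphere, unless it reduces to the centre. In that case $\pa E_{n-1}$ is touched at one point by balls from an open set of directions. This is impossible, because $\pa E_{n-1}$ is of class $C^1$ near any point where a ball touches it. For $n=1$ this is our assumption. For $n\ge2$ it holds because a minimizing cone contained in a half-space is flat.

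\smallskip\noindent{\bf Step 4.} (Prescribing the profile) Let $E_\infty$ be strictly stationary. By the contraction principle, for small $f$ equation \eqref{eq} has a unique small solution $g=Tf=Kf+\mathcal S(f)$. Moreover $\mathcal S(0)=0$, and $\mathcal S:\mathcal X\to\mathcal X$ is $C\eta$-Lipschitz on the ball of radius $\eta$.

We claim that $E[Tf]$ solves \eqref{inc} with $E=E[f]$, if $f$ is small and $|E[f]|=|E_\infty|$. Take such functions $f_j\to0$, and corresponding solutions $F_j$. By Proposition \ref{known}-i) the $F_j$ are precompact in $L^1$. Every limit solves the problem with datum $E_\infty$, so $F_j\to E_\infty$. By the regularity theory for $\overline\Lambda$-minimizers, $F_j=E[g_j]$ with $g_j\to0$ in $C^1$. Then $H(g_j)=\lambda_j+o(1)$ uniformly. Evaluating at the maximum and minimum points of $g_j$ shows that $\lambda_j\to N-1$. The $L^p$ elliptic estimates now give $g_j\to0$ in $\mathcal X$. Hence $g_j=Tf_j$ for large $j$, which proves the claim.

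Let $q=q_\ell$ and pick $\vartheta\in(q^2,q)$ outside the spectrum of $K$. Let $\Pi_+$ be the finite rank spectral projection for the eigenvalues above $\vartheta$, and $\Pi_-:=I-\Pi_+$. As $K$ is compact on $\mathcal X$, its spectral radius on $\Pi_-\mathcal X$ is less than $\vartheta$. Consider the system
\[
f_n=q^nY+\sum_{0\le j<n}K^{n-1-j}\Pi_-\mathcal S(f_j)-\sum_{j\ge n}K^{n-1-j}\Pi_+\mathcal S(f_j),\qquad n\ge0,
\]
on the set of sequences with $\sup_n\vartheta^{-n}\|f_n-q^nY\|_{\mathcal X}\le\|Y\|_{\mathcal X}$. There $\|\mathcal S(f_j)\|_{\mathcal X}\le C\|Y\|_{\mathcal X}^2\vartheta^j$, and the right side is $C\|Y\|_{\mathcal X}$-Lipschitz in the weighted norm. For small $Y$ it has a fixed point, which satisfies $f_{n+1}=Tf_n$ and $q^{-n}f_n\to Y$.

The sets $E[f_n]$ all have the same volume, which must be $|E_\infty|$. By the claim they form a discrete flow. This proves iii).
\end{proof}

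\begin{proof}[Proof of Theorem \ref{uniform}]
Put $q:=(1+(N+1)h)^{-1}$. For $n\ge1$ let $\e_n:=\e(E_n)\le\e$ and $\D_n:=\D(E_n,E_{n-1})$.

\smallskip\noindent{\bf Step 1.} (Decay of the deficit) The sets $E_n$, $n\ge1$, are open, so Proposition \ref{step} applies to them. For $\e_0$ small we have $\beta\ge1$ at each step. Hence $\e_n\le(1+h)^{1-n}\e$, and $\sum_{n\ge1}h\e_n^\alpha\le C\e^\alpha$. The same proposition gives
\[
\e_{n+1}\le q\,(1+Ch\e_n^\alpha)\,\e_n .
\]
Multiplying these inequalities yields the first estimate in \eqref{un}.

\smallskip\noindent{\bf Step 2.} (Convergence of the sets) For $n\ge2$ and $t\le\sqrt h$, \eqref{cover} gives $|E_n\Delta E_{n-1}|\le C_0t+\D_n/t$. Since $\D_n\le h$, it follows that $|E_n\Delta E_{n-1}|\le C\sqrt{\D_n}$. Let $p:=\lceil1/h\rceil$. By \eqref{diss} and the Cauchy--Schwarz inequality,
\[
\sum_{j=n+1}^{n+p}|E_j\Delta E_{j-1}|\le C\sqrt{ph}\;\e_n\le C\e q^n\qquad(n\ge1).
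\]
As $q^p\le\frac12$, we can sum over consecutive blocks of $p$ steps. Thus $E_n$ converges in $L^1$, with the second bound in \eqref{un}. The limit has volume $|B|$ and perimeter at most $P(B)$, so it is a ball.

\smallskip\noindent{\bf Step 3.} (Dimensions two and three) Here the sets $E_n$, $n\ge1$, are of class $C^2$. By \cite[Theorem 1.1]{JMPS} and \cite[Theorem 1.1]{JMOS}, every $C^2$ set $F$ with $|F|=|B|$ and $P(F)\le M<2^{1/N}P(B)$ satisfies $\e(F)^2\le C(M)\|H-\overline H\|_{L^2(\pa F)}^2$. Together with \eqref{cover} and \eqref{diss}, this gives
\[
h\e_n^2\le C(M)(\e_{n-1}^2-\e_n^2)\qquad(n\ge2).
\]
So $\e_{n_0}\le\e_0$ for some $n_0\le C(M)/h$. Since $q^{-n_0}\le C(M)$, Step 1 applied from $E_{n_0}$ gives $\e_n\le C(M)\e q^n$ for all $n\ge1$. For $\e>\e_0$ this is the first estimate in \eqref{un}, after enlarging $C$. Step 2 applies as before, with $t$ a small multiple of $\sqrt{\D_n}$.

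\smallskip\noindent{\bf Step 4.} (Flat flows) Apply \eqref{un} to the approximating discrete flows. At a large fixed time $t$, their limit balls are close in $L^1$ to $E(t)$. So their centres stay bounded, and converge along a subsequence. We have $q^{\lfloor t/h\rfloor}\to e^{-(N+1)t}$ as $h\to0$, and the perimeter is lower semicontinuous. Hence \eqref{un} passes to the limit and gives \eqref{flat}.
\end{proof}

\end{document}
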